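\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\mR{{\mathbb R}}\def\mE{{\mathbb E}}\def\mX{{\mathbb X}}
\def\mZ{{\mathbb Z}}\def\mI{{\mathbb I}}
\def\sA{{\mathscr A}}\def\sK{{\mathscr K}}\def\sL{{\mathscr L}}
\def\sR{{\mathscr R}}\def\sG{{\mathscr G}}
\def\cM{{\mathcal M}}\def\cT{{\mathcal T}}\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}\def\cI{{\mathcal I}}
\def\eps{\varepsilon}\def\p{\partial}\def\dif{\,{\rm d}}\def\e{{\rm e}}
\def\div{\operatorname{div}}
\def\geq{\geqslant}\def\leq{\leqslant}
\allowdisplaybreaks

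\begin{document}

\title[Kinetic operators with rough transport]
{$L^p$-maximal hypoelliptic regularity of nonlocal kinetic operators with rough transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\in(0,2]$ and $p\in(1,\infty)$. We study the equation
$$
\p_tu+b(t,x,v)\cdot\nabla_xu+\sL_tu-\lambda u+f=0,
$$
where $\sL_t$ is a symmetric L\'evy operator in $v$ with symbol comparable to $|\eta|^\alpha$. The field $b$ is measurable in $t$, Lipschitz in $v$, and has a concave modulus of continuity $\mu$ in $x$. For non-degenerate linear fields $b=U_tv$, Chen and Zhang proved that
$$
\|\Delta_x^{\alpha/(2(1+\alpha))}u\|_p+\|\Delta_v^{\alpha/2}u\|_p\leq C\|f\|_p.
$$
We show that if $\int_0^1\mu(h)^2h^{-1-2/(1+\alpha)}\dif h<\infty$, then this estimate holds for large $\lambda$ if and only if $b$ satisfies an explicit non-degeneracy condition, which involves no derivative of $b$. The integral condition is optimal: whenever it fails, there is a field with modulus $\mu$ and $|\nabla_vb-\mI|\leq1/2$ for which the estimate is false for every $p$. The positive results extend to fields that are $\gamma$-H\"older in $v$, with a gain of $\alpha/(\alpha+\gamma)$ derivatives in $x$.
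\end{abstract}

\maketitle

\section{Introduction}

Our starting point is the model kinetic equation in $\mR^{1+2d}$,
$$
\p_tu+v\cdot\nabla_xu=\Delta_v^{\alpha/2}u+f,\qquad \alpha\in(0,2],
$$
where $\Delta^{\alpha/2}:=-(-\Delta)^{\alpha/2}$. The diffusion acts on the velocity alone, but the transport term carries its smoothing effect over to the position:
\begin{equation}\label{model}
\|\Delta_x^{\alpha/(2(1+\alpha))}u\|_p+\|\Delta_v^{\alpha/2}u\|_p\leq C\|f\|_p,\qquad p\in(1,\infty).
\end{equation}
For $\alpha=2$, local estimates of this kind go back to Rothschild and Stein \cite{RS}. Global ones are due to Bouchut \cite{Bou} and to Bramanti, Cupini, Lanconelli and Priola \cite{BCLP}. For $\alpha<2$, Alexandre \cite{Al} treated $p=2$, and all $p$ were reached by Chen and Zhang \cite{CZ} and by Huang, Menozzi and Priola \cite{HMP}. The main theorem of \cite{CZ} allows a time-dependent L\'evy measure lying between two non-degenerate symmetric stable ones, and a transport term $U_tv\cdot\nabla_x$ with
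\begin{equation}\label{CZcond}
\|U\|_\infty+\sup_{s<t}\,(t-s)\Big\|\Big(\int_s^tU_r\dif r\Big)^{-1}\Big\|\leq\kappa_0.
\end{equation}
Later work has added mixed norms and temporal weights \cite{NZ}, variable diffusion coefficients and jump densities \cite{DY,Ni}, and a full scale of kinetic Sobolev spaces \cite{AN}. In all of these global results the transport field is linear.

\medskip

Nonlinear fields appear as soon as one considers the system
$$
{\rm d}X_t=b(t,X_t,V_t)\dif t,\qquad {\rm d}V_t={\rm d}L_t.
$$
For Brownian $L$, Menozzi \cite{Me} obtained Calder\'on--Zygmund estimates for the associated Gaussian parametrix when $b$ is Lipschitz and $\nabla_vb$ is H\"older continuous and non-degenerate. Chaudru de Raynal and Menozzi \cite{Ch,CM} found the threshold $1/3$ for the H\"older exponent in $x$ in the problem of weak uniqueness. For stable-like noise with $\alpha\in(1,2)$, Marino and Menozzi \cite{MM} proved weak uniqueness and Krylov estimates above the threshold $1/(1+\alpha)$. They take $b$ affine in $v$, and point out that nonlinear dependence on $v$ is beyond their method. In another direction, when $\alpha=p=2$ and $b=b(v)$ is a rough shear flow, the gain in $x$ corresponds to the resolvent bounds of Wei \cite{We} and of Colombo, Coti Zelati and Widmayer \cite{CCW}.

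\medskip

The aim of this paper is to find out what \eqref{model} requires of the transport field. We study
\begin{equation}\label{eq}
\p_tu+b(t,x,v)\cdot\nabla_xu+\sL_tu-\lambda u+f=0,
\end{equation}
where $\sL_t$ is any symmetric L\'evy operator in $v$ with symbol comparable to $|\eta|^\alpha$. Suppose that $b$ is measurable in $t$, Lipschitz in $v$, and has a concave modulus of continuity $\mu$ in $x$ with
\begin{equation}\label{dini0}
\int_0^1\Big(\frac{\mu(h)}{h^{1/(1+\alpha)}}\Big)^2\frac{{\rm d}h}{h}<\infty.
\end{equation}
We prove that \eqref{model} holds for large $\lambda$ \emph{if and only if} there is $c>0$ such that
\begin{equation}\label{nd0}
\sup_{t_0\leq t\leq t_0+r^\alpha,\ |v-v_0|\leq r}\Big|\int_{t_0}^te\cdot\big(b(s,X_s,v)-b(s,X_s,v_0)\big)\dif s\Big|\geq c\,r^{1+\alpha}
\end{equation}
for all small $r$, all $t_0,v_0$, all unit vectors $e$, and all integral curves $X$ of $b(\cdot,\cdot,v_0)$. We also prove that for \emph{every} concave modulus violating \eqref{dini0} there is a counterexample satisfying \eqref{nd0}.

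The underlying estimate, Theorem \ref{Main}, is scale invariant and contains the theorem of \cite{CZ}, for all $\lambda>0$. It also covers fields of exactly critical regularity in $x$ and fields that are only H\"older continuous in $v$. To our knowledge these results are new also for $\alpha=2$.

\medskip

A Lipschitz field need not be uniformly close to affine functions of $v$ at any scale. We therefore cannot freeze coefficients, and we have no substitute for the density estimates used in \cite{CZ}. Instead we paralinearize the transport term, following Bony \cite{Bon}, and consider at each frequency a time average of the corresponding Markov semigroup. These averages are small in $L^2$, by a test function argument of the kind used for kinetic Poincar\'e inequalities \cite{AAMN}. They are bounded in $L^q(\ell^2)$, because on each fixed path of the noise they are dominated by a maximal function over tubes. Interpolation makes them small in $L^p(\ell^2)$.

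This way of combining $L^2$-decay with positivity is due to Duoandikoetxea and Rubio de Francia \cite{DR}. Conditioning on a L\'evy path was used for $L^p$-estimates in \cite{Zh,KP}, and maximal functions along mollified flows were studied by Yang \cite{Ya}. Our conditions in $x$ resemble the square-Dini and $BMO$ conditions known for caloric measure on moving domains \cite{KW,LS,LM}.

\medskip

Section 2 contains the assumptions, a paraproduct estimate and the maximal inequality. The main results are stated and proved in Section 3. A density lemma and the $L^2$-estimate are proved in the Appendix.

We write $f\preceq g$ for $f\leq Cg$, and $f\asymp g$ if also $g\preceq f$. Unless indicated otherwise, $C$ depends only on the Lebesgue exponents and on the parameters $\alpha,\gamma,n,d,\kappa,c$ below. The norm of $L^p=L^p(\mR^{1+n+d})$ is $\|\cdot\|_p$, and for a countable family of functions we put
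$$
\|(g_\iota)\|_p:=\Big\|\Big(\sum_\iota|g_\iota|^2\Big)^{1/2}\Big\|_p.
$$

\section{Preliminaries}

The variables are $(t,x,v)\in\mR\times\mR^n\times\mR^d$. Fix $\alpha\in(0,2]$ and $\gamma\in(0,1]$, and set
$$
m:=\alpha+\gamma,\qquad\theta:=\alpha/m,\qquad\beta:=\gamma/m=1-\theta.
$$
The case described in the introduction is $\gamma=1$. Let $\Gamma_t$ be nonnegative definite matrices and $\nu_t$ symmetric L\'evy measures, both measurable in $t$. Define
\begin{align*}
\sL_tg(v)&:={\rm tr}\big(\Gamma_t\nabla^2g(v)\big)+\int_{\mR^d}\big(g(v+y)+g(v-y)-2g(v)\big)\nu_t({\rm d}y),\\
\psi_t(\eta)&:=\eta\cdot\Gamma_t\eta+2\int_{\mR^d}\big(1-\cos(\eta\cdot y)\big)\nu_t({\rm d}y).
\end{align*}
Let $b:\mR^{1+n+d}\to\mR^n$ be Borel, with $b(\cdot,0,0)$ locally bounded, and put
$$
\sK:=\p_t+b\cdot\nabla_x+\sL_t.
$$
We assume throughout the paper that for some $\kappa\geq1$,
\begin{equation}\label{stand}
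\kappa^{-1}|\eta|^\alpha\leq\psi_t(\eta)\leq\kappa|\eta|^\alpha,\qquad |b(t,x,v)-b(t,x,v')|\leq\kappa|v-v'|^\gamma.
\end{equation}
Integrating $\psi_t$ over the unit ball gives $\|\Gamma_t\|+\int(1\wedge|y|^2)\nu_t({\rm d}y)\preceq1$. Hence
\begin{equation}\label{Lbd}
\|\sL_tg\|_q\preceq\|g\|_q+\|\nabla_v^2g\|_q,\qquad q\in[1,\infty].
\end{equation}

\begin{definition}
Let $\eps\geq0$, $c>0$ and $R\in(0,\infty]$. We consider three conditions on $b$.
\begin{itemize}
\item[$(A_{\eps,R})$] $|b(t,x,v)-b(t,y,v)|\leq\eps|x-y|^\beta$ whenever $|x-y|\leq R^m$.
\item[$(B_{\eps,R})$] For each $(t,v)$ one can write $\div_xb(t,\cdot,v)=\Delta_x^{\theta/2}a+a'$, where $\|a\|_{BMO(\mR^n)}\leq\eps$ and $\|a'\|_\infty\leq\eps R^{-\alpha}$.
\item[$(N_{c,R})$] For each $(t_0,x_0,v_0)$, each finite $r\in(0,R]$ and each unit vector $e\in\mR^n$, some solution of $\dot X_t=b(t,X_t,v_0)$, $X_{t_0}=x_0$, satisfies
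\begin{equation}\label{nd}
\sup_{t_0\leq t\leq t_0+r^\alpha,\ |v-v_0|\leq r}\Big|\int_{t_0}^te\cdot\big(b(s,X_s,v)-b(s,X_s,v_0)\big)\dif s\Big|\geq c\,r^m.
\end{equation}
\end{itemize}
\end{definition}

\begin{remark}\label{ex}
If $b$ does not depend on $x$, then $(A_{0,\infty})$ and $(B_{0,\infty})$ hold. For $\gamma=1$ and $n=d$, condition $(N_{c,\infty})$ holds for some $c>0$ in each of the following cases.
\begin{enumerate}[(i)]
\item $b=U_tv$ under \eqref{CZcond}. Take $t=t_0+r^\alpha$ to get $c=1/\kappa_0$.
\item $b={\rm sgn}(t)\,v$, although \eqref{CZcond} fails.
\item $(b(t,x,v)-b(t,x,v'))\cdot(v-v')\geq c|v-v'|^2$, with $b$ uniformly continuous in $x$. Take $v=v_0+re$.
\item $b=b(v)$ is a bi-Lipschitz homeomorphism of $\mR^d$, or $b(v)=(|v_1|,\dots,|v_d|)$.
\end{enumerate}
For $\gamma<1$ and $n=d=1$, a field $b(v)$ satisfies $(N_{c,R})$ for some $c$ exactly when its oscillation on every interval of length $r\leq R$ is at least a fixed multiple of $r^\gamma$. Weierstrass functions are the classical examples.
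\end{remark}

The three conditions persist when $R$ decreases. They are also scale invariant. For $r>0$ put
\begin{equation}\label{scale}
\tilde u:=u(r^\alpha t,r^mx,rv),\qquad\tilde b:=r^{-\gamma}b(r^\alpha t,r^mx,rv),\qquad\tilde\psi_t(\eta):=r^\alpha\psi_{r^\alpha t}(\eta/r).
\end{equation}
Then $\kappa,\eps,c$ are unchanged, $R$ becomes $R/r$, and each of $\sK u$, $\Delta_x^{\theta/2}u$, $\Delta_v^{\alpha/2}u$ acquires the factor $r^\alpha$. In the rest of this section we therefore assume $(A_{\eps,1})$ and $(B_{\eps,1})$, with $\eps\leq1$.

\subsection{Paralinearization of the transport term}

Let $\chi$ be smooth and radial, equal to $1$ for $|\xi|\leq1$ and supported in $|\xi|<2$. Put $S_j:=\chi(2^{-j}D_x)$ for $j\in\mZ$, and
$$
P_0:=S_0,\quad\tilde P_0:=S_1,\qquad P_j:=S_j-S_{j-1},\quad\tilde P_j:=S_{j+1}-S_{j-2}\quad(j\geq1).
$$
In the velocity variable put $S_k':=\chi(2^{-k/m}D_v)$, $Q_k:=S_k'-S_{k-1}'$ and $\tilde Q_k:=\tilde\chi(2^{-k/m}D_v)$. Here $\tilde\chi\in C_c^\infty(\mR^d\setminus\{0\})$ is radial and equals $1$ for $2^{-1/m}\leq|\eta|\leq2$. Thus $\tilde P_jP_j=P_j$ and $\tilde Q_kQ_k=Q_k$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. Let $\mX^p$ be the space with norm $\|u\|_p+\|\Delta_x^{\theta/2}u\|_p$.

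We use the following classical facts, valid for $p\in(1,\infty)$; see \cite{St,RuS,CoM}.
\begin{enumerate}[(F1)]
\item (Littlewood--Paley) We have $\|g\|_p\asymp\|(P_jg)\|_p$ and $\|u\|_{\mX^p}\asymp\|(2^{j\theta}P_ju)\|_p$. If $g_j$ has spectrum in $\{|\xi|\asymp2^j\}$ for $j\geq1$, then $\|\sum_{j\geq0}g_j\|_p\preceq\|(g_j)\|_p$. If $g_j$ has spectrum in $\{|\xi|\preceq2^j\}$ and $s>0$, then
$$
\Big\|(1-\Delta_x)^{s/2}\sum_{j\geq0}g_j\Big\|_p\leq C_s\|(2^{js}g_j)\|_p.
$$
The analogous statements hold in $v$, and for $\ell^2$-valued functions.
\item (Fefferman--Stein) The Hardy--Littlewood maximal operators $\cM_x$ and $\cM_v$ are bounded on $L^p(\ell^2)$.
\item (Coifman--Meyer) If $\phi_1,\phi_2\in C_c^\infty(\mR^n)$ and $\phi_1$ vanishes near $0$, then on $\mR^n$,
$$
\big\|\big(\phi_1(2^{-i}D)a\cdot\phi_2(2^{-i}D)h\big)_{i\in\mZ}\big\|_p\leq C_{\phi_1,\phi_2}\|a\|_{BMO}\|h\|_p.
$$
\end{enumerate}

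For $j\geq0$ let $b_j:=S_{j-5}b$, which has spectrum in $\{|\xi|\leq2^{j-4}\}$. By $(A_{\eps,1})$ we have $|b(t,x,v)-b(t,y,v)|\preceq\eps(|x-y|^\beta+|x-y|)$ for all $x,y$. Hence
\begin{equation}\label{bj}
|b-b_j|\preceq\eps2^{-j\beta},\qquad|\nabla_xb_j|\preceq\eps2^{j\theta},\qquad|b_j(t,x,v)-b_j(t,x,v')|\preceq|v-v'|^\gamma.
\end{equation}
If $k_i$ is the kernel of $S_i$, then the commutator $[S_i,b_j\cdot\nabla_x]$ has kernel
$$
\nabla k_i(x-y)\cdot(b_j(y)-b_j(x))-k_i(x-y)\div b_j(y).
$$
Therefore, uniformly in $i$,
\begin{equation}\label{comm}
\big|[\Pi,b_j\cdot\nabla_x]g\big|\preceq\eps2^{j\theta}\cM_xg,\qquad\Pi\in\{S_i,P_i,\tilde P_i\}.
\end{equation}
Condition $(B_{\eps,1})$ enters only through the next lemma.

\begin{lemma}\label{para}
If $g_j$ has spectrum in $\{|\xi|\leq2^{j+2}\}$, then
$$
\Big\|\sum_{j\geq0}(b-b_j)\cdot\nabla_xg_j\Big\|_p\preceq\eps\|(2^{j\theta}g_j)\|_p.
$$
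\end{lemma}

\begin{proof}
It suffices to consider finite families, and to argue on $\mR^n$ for fixed $(t,v)$. Let $d_i:=(S_i-S_{i-1})b$. Then $|d_i|\preceq\eps2^{-i\beta}$ for $i\geq-4$, and $b-b_j=\sum_{i\geq j-4}d_i$. The sum to be estimated equals
$$
\sum_id_i\cdot\sum_{j\leq i-5}\nabla g_j+\div\sum_{|i-j|\leq4}d_ig_j-\sum_{|i-j|\leq4}g_j\div d_i=:I_1+I_2-I_3.
$$
The $i$-th term of $I_1$ has spectrum in $\{|\xi|\asymp2^i\}$ and is bounded by $C\eps\sum_{j\leq i}2^{-(i-j)\beta}2^{j\theta}\cM_xg_j$. So (F1), Young's inequality and (F2) give the bound for $I_1$. For $I_2$ we use (F1) with $s=1$ and $2^j|d_ig_j|\preceq\eps2^{j\theta}|g_j|$.

For $I_3$, condition $(B_{\eps,1})$ gives
$$
\div d_i=2^{i\theta}\phi_1(2^{-i}D)a+(S_i-S_{i-1})a',\qquad\phi_1(\xi):=|\xi|^\theta(\chi(2\xi)-\chi(\xi)).
$$
The contribution of $a'$ is at most $C\eps\sum_j|g_j|\preceq\eps(\sum_j|2^{j\theta}g_j|^2)^{1/2}$. By the location of the spectra, the contribution of $a$, paired with $h\in L^{p'}$, equals
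$$
\sum_{|i-j|\leq4}\int2^{i\theta}g_j\cdot\phi_1(2^{-i}D)a\cdot S_{i+7}h\dif x.
$$
By H\"older's inequality and (F3), this is at most $C\eps\|(2^{j\theta}g_j)\|_p\|h\|_{p'}$.
\end{proof}

\begin{lemma}\label{mean}
The map $u\mapsto b\cdot\nabla_xu$ extends uniquely from $C_c^\infty$ to a continuous map from $\mX^p$ into the distributions. The extension is
\begin{equation}\label{paralin}
b\cdot\nabla_xu=\sum_{j\geq0}b_j\cdot\nabla_xP_ju+\sR u,\qquad\|\sR u\|_p\preceq\eps\|u\|_{\mX^p}.
\end{equation}
It may be tested against functions that are Schwartz in $x$ and compactly supported in $(t,v)$. It agrees with the pointwise product if $\nabla_xu\in L^p$.
\end{lemma}

\begin{proof}
Put $\sR u:=\sum_j(b-b_j)\cdot\nabla_xP_ju$ and apply Lemma \ref{para}. Let $\phi$ be a test function as in the statement, and let $j\geq1$. The pairing of $b_j\cdot\nabla_xP_ju$ with $\phi$ equals its pairing with $(1-S_{j-3})\phi$. Since $b_j$ grows at most linearly in $x$, uniformly in $j$, we have $\|b_j(1-S_{j-3})\phi\|_{p'}\leq C_\phi2^{-2j}$. So the pairing is at most $C_\phi2^{-j}\|u\|_p$, and the series converges. The remaining assertions follow by density.
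\end{proof}

\subsection{Semigroups and their time averages}

Let $(L_t)_{t\in\mR}$ be a c\`adl\`ag process with independent increments such that
$$
\mE\,\e^{{\rm i}\eta\cdot(L_s-L_t)}=\exp\Big(-\int_t^s\psi_r(\eta)\dif r\Big),\qquad t\leq s.
$$
Given $j\geq0$ and $(t,x,v)$, let $V_s:=v+L_s-L_t$, and let $X$ solve $\dot X_s=b_j(s,X_s,V_s)$, $X_t=x$. Define
$$
T^j_\tau g(t,x,v):=\e^{-\tau}\,\mE\,g(t+\tau,X_{t+\tau},V_{t+\tau}),\qquad\tau\geq0.
$$
This is a semigroup. By Liouville's formula and \eqref{bj}, its norm on $L^q$ is at most $\exp(C\eps2^{j\theta}\tau)$. Let
$$
\sA_j:=1-\p_t-b_j\cdot\nabla_x-\sL_t.
$$
Its domain in $L^q$ is the set of $w\in L^q$ for which the distribution $\sA_jw$ lies in $L^q$. The following routine fact is proved in Appendix 4.1.

\begin{lemma}\label{core}
For $q\in(1,\infty)$, the semigroup $T^j$ is strongly continuous on $L^q$ with generator $-\sA_j$. The space $C_c^\infty$ is a core for $\sA_j$ and for its adjoint
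$$
\sA_j^*=1+\div_xb_j+\p_t+b_j\cdot\nabla_x-\sL_t.
$$
\end{lemma}

Let $M\geq1$ be a parameter with $\eps M\leq1$. Constants will never depend on $M$. Put
$$
\tau_j:=M2^{-j\theta},\qquad E_j:=\frac1{\tau_j}\int_0^{\tau_j}T^j_\tau\dif\tau,\qquad G_j:=\int_0^{\tau_j}\Big(1-\frac\tau{\tau_j}\Big)T^j_\tau\dif\tau.
$$
Then $\|T^j_\tau\|_{L^q\to L^q}\preceq1$ for $\tau\leq\tau_j$. For $g\in L^q$ and $w$ in the domain of $\sA_j$, integration in $\tau$ gives
\begin{equation}\label{ident}
\tau_j\sA_jE_jg=g-T^j_{\tau_j}g,\qquad\sA_jG_jg=g-E_jg,\qquad w=E_jw+G_j\sA_jw.
\end{equation}

\subsection{A maximal inequality}

\begin{lemma}\label{maxi}
Let $q\in(1,\infty)$ and $\eps M\leq1$. If $h_\iota$ has spectrum in $\{|\xi|\leq2^{j_\iota+2}\}$, where $j_\iota\geq0$, then
$$
\big\|\big(E_{j_\iota}|h_\iota|\big)\big\|_q\preceq\|(h_\iota)\|_q,\qquad\big\|\big(2^{j_\iota\theta}G_{j_\iota}h_\iota\big)\big\|_q\preceq M\|(h_\iota)\|_q.
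$$
\end{lemma}

\begin{proof}
Since $|G_jh|\leq\tau_jE_j|h|$, only the first estimate needs proof.

\textbf{(i)} Fix a path of $L$ and a point $w\in\mR^d$. Let $\Phi^j_{t,s}$ be the flow of the field $(s,x)\mapsto b_j(s,x,w+L_s)$. For $K\geq1$ and $z=(t,x)\in\mR^{1+n}$ define the tube
$$
\cT_j^K(z):=\big\{(s,y):|s-t|<K\tau_j,\ |y-\Phi^j_{t,s}(x)|<K2^{-j}\big\}.
$$
Its measure is $C_nK^{1+n}\tau_j2^{-jn}$. Let $i\geq j$, and let $Y$ and $Y'$ be trajectories of $\Phi^j$ and $\Phi^i$. By \eqref{bj} and $\eps M\leq1$, we have $\tau_j|b_i-b_j|\preceq2^{-j}$ and $\tau_j|\nabla_xb_j|\preceq1$. Gronwall's inequality gives
$$
|Y_s-Y_s'|\leq C_K\big(|Y_{s'}-Y'_{s'}|+2^{-j}\big),\qquad|s-s'|\leq2K\tau_j.
$$
So there is $K'=K'(K)$, independent of $M$, $w$ and the path, such that
\begin{equation}\label{engulf}
i\geq j,\quad\cT_i^K(z')\cap\cT_j^K(z)\neq\emptyset\quad\Longrightarrow\quad\cT_i^K(z')\subset\cT_j^{K'}(z).
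\end{equation}
Let $\cN_j^Kg(z)$ be the mean of $g$ over $\cT_j^K(z)$. By \eqref{engulf} and Vitali's covering argument, $g\mapsto\sup_j\cN_j^K|g|$ is of weak type $(1,1)$. It is therefore bounded on $L^r(\mR^{1+n})$ for $r\in(1,\infty]$.

\textbf{(ii)} Write $\cN_j:=\cN_j^1$. By \eqref{engulf}, $z'\in\cT_j^1(z)$ implies $z\in\cT_j^{K'}(z')$. So the adjoint satisfies $\cN_j^*|g|\preceq\cN_j^{K'}|g|$. For $q\geq2$ and $\phi\geq0$, Jensen's inequality and step (i) give
$$
\int\sum_\iota|\cN_{j_\iota}g_\iota|^2\phi\leq\int\sum_\iota|g_\iota|^2\sup_j\cN_j^*\phi\preceq\|(g_\iota)\|_q^2\,\|\phi\|_{(q/2)'},
$$
with norms taken on $\mR^{1+n}$. The same argument applies, up to a constant, with $\cN_j$ and $\cN_j^*$ interchanged. By duality, $\|(\cN_{j_\iota}g_\iota)\|_q\preceq\|(g_\iota)\|_q$ for all $q\in(1,\infty)$.

\textbf{(iii)} Write $j=j_\iota$ and $\tilde h_\iota(s,x,w):=h_\iota(s,x,w+L_s)$. Since $\tilde h_\iota=S_{j+2}\tilde h_\iota$, we have $|\tilde h_\iota(s,x,w)|\preceq\cM_x\tilde h_\iota(s,y,w)$ for $|y-x|<2^{-j}$. Hence
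$$
\cI_\iota(t,x,w):=\frac1{\tau_j}\int_t^{t+\tau_j}\big|\tilde h_\iota(s,\Phi^j_{t,s}(x),w)\big|\dif s\preceq\cN_j\big(\cM_x\tilde h_\iota(\cdot,\cdot,w)\big)(t,x).
$$
Apply step (ii) and (F2), and integrate in $w$. The shift $v=w+L_t$ preserves Lebesgue measure, so $\|(\cI_\iota)\|_q\preceq\|(h_\iota)\|_q$ for every path. Finally, $E_j|h_\iota|(t,x,v)\leq\mE\,\cI_\iota(t,x,v-L_t)$, and Minkowski's inequality completes the proof.
\end{proof}

\section{$L^p$-maximal regularity of kinetic equations with rough transport}

Equation \eqref{eq} reads $(\lambda-\sK)u=f$.

\begin{definition}
For $f\in L^p$, a weak solution of \eqref{eq} is a function $u\in\mX^p$ satisfying $(\lambda-\sK)u=f$ in the sense of distributions. The transport term is understood as in Lemma \ref{mean}, after scaling.
\end{definition}

Here is the main estimate.

\begin{theorem}\label{Main}
Let $p\in(1,\infty)$ and $c>0$. There are $\eps_0\in(0,1]$ and $C$, depending only on $p,c,\kappa,\alpha,\gamma,n,d$, with the following property. Assume \eqref{stand}, and assume $(A_{\eps,R})$, $(B_{\eps,R})$ and $(N_{c,R})$ for some $\eps\leq\eps_0$ and $R\in(0,\infty]$. Then for every $\lambda>0$ with $\lambda\geq R^{-\alpha}$ and every $f\in L^p$, equation \eqref{eq} has a unique weak solution $u\in\mX^p$, and
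\begin{equation}\label{est}
\lambda\|u\|_p+\big\|\Delta_x^{\frac\alpha{2(\alpha+\gamma)}}u\big\|_p+\big\|\Delta_v^{\frac\alpha2}u\big\|_p\leq C\|f\|_p.
\end{equation}
\end{theorem}

The operators of \cite{CZ} satisfy \eqref{stand}. By Remark \ref{ex}(i), the main theorem of that paper is contained in the case $b=U_tv$, $\gamma=1$, $\eps=0$, $R=\infty$. In that case $b_j=b$, so Lemma \ref{core} identifies $u$ with the resolvent considered there.

The non-degeneracy condition is necessary, already for the estimate in $x$ and a single $p$.

\begin{theorem}\label{Nec}
Let $p\in(1,\infty)$ and $C_0>0$. There are $\eps_1,c>0$, depending only on $p,C_0,\kappa,\alpha,\gamma,n,d$, with the following property. Assume \eqref{stand}, $(A_{\eps_1,R})$ and
\begin{equation}\label{apr}
\|\Delta_x^{\theta/2}u\|_p\leq C_0\big(\|\sK u\|_p+R^{-\alpha}\|u\|_p\big),\qquad u\in C_c^\infty.
\end{equation}
Then $(N_{c,R})$ holds, and \eqref{nd} is valid for every solution $X$.
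\end{theorem}

By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\mu$ on $[0,\infty)$ with $\mu(0)=0$. We say that $b$ has modulus $\mu$ if $|b(t,x,v)-b(t,y,v)|\leq\mu(|x-y|)$ for all $t,x,y,v$.

\begin{corollary}\label{Cor}
Assume \eqref{stand}, and let $b$ have modulus $\mu$. Suppose either that
\begin{equation}\label{dini}
\int_0^1\mu(h)^2h^{-1-2\beta}\dif h<\infty,
\end{equation}
or that $\div_xb$ is bounded and $\mu(h)=o(h^\beta)$ as $h\to0$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $(N_{c,R})$ holds for some $c,R>0$.
\item For every $p\in(1,\infty)$ there are $\lambda_0,C>0$ such that, for all $\lambda\geq\lambda_0$ and $f\in L^p$, equation \eqref{eq} has a unique weak solution, and \eqref{est} holds.
\item For some $p\in(1,\infty)$ and $C>0$, we have $\|\Delta_x^{\theta/2}u\|_p\leq C(\|\sK u\|_p+\|u\|_p)$ for all $u\in C_c^\infty$.
\end{enumerate}
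\end{corollary}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies \eqref{apr} for all $R\leq1$ with the same constant. By Theorems \ref{Main} and \ref{Nec}, it suffices to show that for each $\eps>0$, conditions $(A_{\eps,R})$ and $(B_{\eps,R})$ hold when $R$ is small. Under the second hypothesis this is clear, with $a=0$.

Condition \eqref{dini} says that $(2^{i\beta}\mu(2^{-i}))_{i\geq0}\in\ell^2$. In particular $\mu(h)=o(h^\beta)$, which gives $(A_{\eps,R})$. By concavity, $|P_ib|\preceq\mu(2^{-i})$ for $i\geq1$. So $\div_xP_ib=\Delta_x^{\theta/2}a_i$, where $a_i$ has spectrum in $\{|\xi|\asymp2^i\}$ and $|a_i|\preceq2^{i\beta}\mu(2^{-i})$. By the embedding $\dot B^0_{\infty,2}\subset BMO$, the function $a:=\sum_{i>J}a_i$ has $BMO$-norm at most $\eps$ if $J$ is large. The remainder $a':=\div_xS_Jb$ is bounded, so $\|a'\|_\infty\leq\eps R^{-\alpha}$ for small $R$.
\end{proof}

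Condition \eqref{dini} cannot be weakened.

\begin{theorem}\label{Sharp}
Let $\gamma=1$, $n=d\geq1$, $\alpha\in(0,2]$ and $\sL_t=\Delta_v^{\alpha/2}$. Let $\mu$ be any modulus for which \eqref{dini} fails. There is a Borel field $b$ with modulus $\mu$, such that $b-v$ is bounded and $\frac12$-Lipschitz in $v$, and such that
$$
\big\{(u,\sK u):u\in C_c^\infty(\mR^{1+2d})\big\}\quad\text{is dense in }L^p\times L^p\text{ for every }p\in(1,\infty).
$$
In particular $(N_{1/2,\infty})$ holds, but neither $\|\Delta_x^{\theta/2}u\|_p$ nor $\|\Delta_v^{\alpha/2}u\|_p$ is bounded by a multiple of $\|\sK u\|_p+\|u\|_p$ on $C_c^\infty$.
\end{theorem}

\begin{remark}
For $\gamma=1$ and $\mu(h)\asymp h^{1/(1+\alpha)}|\log h|^{-s}$ near zero, the estimate thus holds for all non-degenerate fields with modulus $\mu$ exactly when $s>1/2$. The choice $\mu(h)=\eps h^{1/(1+\alpha)}$ shows that $(B_{\eps,R})$ cannot be omitted from Theorem \ref{Main}, however small $\eps$ is. We do not decide what happens under $(A_{\eps,R})$ and $(B_{\eps,R})$ with large $\eps$, and we do not treat noise depending on $(x,v)$.
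\end{remark}

\subsection{Proof of Theorem \ref{Main}}

By \eqref{scale} with $r=\lambda^{-1/\alpha}$, we may assume that $\lambda=R=1$. Non-degeneracy enters only through the following estimate, which is proved in Appendix 4.2.

\begin{proposition}\label{L2}
Assume $(A_{\eps,1})$, $(N_{c,1})$ and $\eps M\leq1$. Then for all $j\geq0$,
$$
\|E_j\tilde P_j\|_{L^2\to L^2}+\|E_j\tilde Q_j\|_{L^2\to L^2}\preceq M^{-1/2}.
$$
\end{proposition}

\begin{lemma}\label{small}
Under the same assumptions there is $\delta=\delta(p)>0$ such that
$$
\|(E_j\tilde P_jh_j)\|_p\preceq M^{-\delta}\|(h_j)\|_p,\qquad\|(E_k\tilde Q_kS_kh_{k,j})\|_p\preceq M^{-\delta}\|(h_{k,j})\|_p.
$$
\end{lemma}

\begin{proof}
By Lemma \ref{maxi} and (F2), both linear operators are bounded on $L^q(\ell^2)$ for every $q\in(1,\infty)$, uniformly in $M$. By Proposition \ref{L2}, their norms on $L^2(\ell^2)$ are at most $CM^{-1/2}$. The lemma follows by Riesz--Thorin interpolation.
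\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We first fix $M$ large and then $\eps_0\leq1/M$ small, so that each of the finitely many factors $CM^{-\delta}$ and $C\eps M$ below is at most $1/4$.

\textbf{(i)} \emph{Existence.} For $f\in L^p$ put $g_j:=G_jP_jf$ and $\sG f:=\sum_{j\geq0}\tilde P_jg_j$. By (F1) and Lemma \ref{maxi},
$$
\|\sG f\|_{\mX^p}\preceq\|(2^{j\theta}g_j)\|_p\preceq M\|f\|_p.
$$
Since $1-\sK=\sA_j-(b-b_j)\cdot\nabla_x$, the second identity in \eqref{ident} gives
$$
(1-\sK)\sG f=f-\sum_j\tilde P_jE_j\tilde P_jP_jf+\sum_j[\tilde P_j,b_j\cdot\nabla_x]g_j-\sum_j(b-b_j)\cdot\nabla_x\tilde P_jg_j.
$$
In the first two sums, the term of index $j\geq1$ has spectrum in $\{|\xi|\asymp2^j\}$. By (F1) and Lemma \ref{small}, the first sum has norm at most $CM^{-\delta}\|f\|_p$. By \eqref{comm} and Lemma \ref{para}, the other two together have norm at most $C\eps M\|f\|_p$. Hence $\|(1-\sK)\sG f-f\|_p\leq\frac12\|f\|_p$. So $(1-\sK)\sG$ is invertible on $L^p$, and a weak solution exists for every $f$.

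\textbf{(ii)} \emph{The estimate in $x$, and uniqueness.} Let $u\in\mX^p$ be any weak solution, and put $u_j:=P_ju$. Applying $P_j$ to the equation and using \eqref{paralin}, we get
$$
f_j:=\sA_ju_j=P_j(f+\sR u)+\sum_{|i-j|\leq2}\Big([P_j,b_i\cdot\nabla_x]u_i+(b_i-b_j)\cdot\nabla_xP_ju_i\Big).
$$
By \eqref{bj}, \eqref{comm} and \eqref{paralin},
\begin{equation}\label{fj}
\|(f_j)\|_p\preceq\|f\|_p+\eps\|u\|_{\mX^p}.
\end{equation}
In particular $u_j$ lies in the domain of $\sA_j$. The spectrum of $f_j$ lies in $\{|\xi|\leq2^{j+2}\}$, and $u_j=E_j\tilde P_ju_j+G_jf_j$ by \eqref{ident}. Multiply this identity by $2^{j\theta}$ and apply Lemmas \ref{small} and \ref{maxi}:
$$
\|u\|_{\mX^p}\leq C(M^{-\delta}+\eps M)\|u\|_{\mX^p}+CM\|f\|_p.
$$
Thus $\|u\|_{\mX^p}\preceq M\|f\|_p$, which also proves uniqueness.

\textbf{(iii)} \emph{The estimate in $v$.} For $k>j\geq0$ put $u_{k,j}:=Q_ku_j$. Then
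$$
f_{k,j}:=\sA_ku_{k,j}=Q_kf_j+[Q_k,b_j]\cdot\nabla_xu_j+(b_j-b_k)\cdot Q_k\nabla_xu_j.
$$
The kernel of $Q_k$ has width $2^{-k/m}$, so \eqref{bj} gives
$$
|f_{k,j}|\preceq|Q_kf_j|+2^{-k\beta}\cM_v\nabla_xu_j+\eps2^{-j\beta}|Q_k\nabla_xu_j|.
$$
We take the square sum over $k>j$ and then over $j$. By (F1), (F2), \eqref{fj} and step (ii),
$$
\|(f_{k,j})\|_p\preceq\|(f_j)\|_p+\|(2^{-j\beta}\nabla_xu_j)\|_p\preceq\|f\|_p+\|u\|_{\mX^p}\preceq M\|f\|_p.
$$
The spectrum of $f_{k,j}$ lies in $\{|\xi|\leq2^{k+2}\}$, and by \eqref{ident},
$$
u_{k,j}=E_k\tilde Q_kS_ku_{k,j}+G_kf_{k,j}.
$$
Multiply by $2^{k\theta}$, apply Lemmas \ref{small} and \ref{maxi} to the finite family with $k\leq N$, and absorb the first term. Letting $N\to\infty$, we obtain $\|(2^{k\theta}u_{k,j})\|_p\preceq M^2\|f\|_p$.

Finally, $u_j=S_j'u_j+\sum_{k>j}u_{k,j}$. The kernel of the multiplier $|\eta|^\alpha\chi(\eta)$ is $O((1+|v|)^{-d-\alpha})$. Hence $|\Delta_v^{\alpha/2}S_j'u_j|\preceq2^{j\theta}\cM_vu_j$, and likewise $|\Delta_v^{\alpha/2}u_{k,j}|\preceq2^{k\theta}\cM_vu_{k,j}$. Using (F1) first in $x$ and then in $v$, we conclude that
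$$
\|\Delta_v^{\alpha/2}u\|_p\preceq\|(2^{j\theta}u_j)\|_p+\|(2^{k\theta}u_{k,j})\|_p\preceq M^2\|f\|_p.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{Nec}}

By translation and \eqref{scale}, it suffices to prove \eqref{nd} for $r=1\leq R$, $t_0=0$ and $v_0=0$. The constants in this proof do not involve $c$. Let $X$ be any solution of $\dot X_t=b(t,X_t,0)$, and put
$$
\Phi(t,v):=\int_0^te\cdot\big(b(s,X_s,v)-b(s,X_s,0)\big)\dif s,\qquad\varsigma:=\sup_{0\leq t\leq1,\ |v|\leq1}|\Phi(t,v)|.
$$
Let $N\geq2$ and $\delta:=N^{-1/\gamma}$, and let $\Phi_\delta$ be the mollification of $\Phi$ in $v$ at scale $\delta$. Take $\eps_1:=1/N$, and suppose that $\varsigma\leq\delta^2/N$. Fix nonzero real smooth functions $\zeta_1,\zeta_2,\zeta_3$, supported in $(0,1)$, $\{|y|<1\}$ and $\{|v|<1/2\}$ respectively. Define
$$
u(t,x,v):=\zeta_1(t)\zeta_2(x-X_t)\zeta_3(v)\,\e^{{\rm i}N\phi},\qquad\phi:=e\cdot(x-X_t)-\Phi_\delta(t,v).
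$$
On the support of $u$ we have $|b-\dot X_t|\preceq1$ and $N|\nabla_v\phi|+N|\nabla_v^2\phi|\preceq N\delta^{-2}\varsigma\leq1$. Moreover,
$$
|(\p_t+b\cdot\nabla_x)\phi|\leq|b(t,x,v)-b(t,X_t,v)|+|\p_t\Phi-\p_t\Phi_\delta|\preceq\eps_1+\delta^\gamma=2/N.
$$
Together with \eqref{Lbd}, these bounds give $\|\sK u\|_p+\|u\|_p\preceq1$. On the other hand, by Plancherel's theorem,
$$
N^\theta\preceq\|\Delta_x^{\theta/4}u\|_2^2\leq\|\Delta_x^{\theta/2}u\|_p\|u\|_{p'}\preceq\|\Delta_x^{\theta/2}u\|_p.
$$
The function $u$ is compactly supported, smooth in $(x,v)$ and Lipschitz in $t$. By mollification in $t$, \eqref{apr} applies to its real and imaginary parts. Thus $N^\theta\preceq C_0$, which is false for a suitable $N=N(C_0)$. For this $N$ we must have $\varsigma>c:=\delta^2/N$. \qed

\subsection{Proof of Theorem \ref{Sharp}}

Here $m=1+\alpha$ and $\beta=1/m$, and the other notation is local to this subsection. We perturb only the first component of the field, by a function of $(t,x_1,v_1)$. In steps (i)--(iv) we write $x,v\in\mR$ for $x_1,v_1$.

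The perturbation is a sum of waves in $x$. Each wave resonates with a small test function and produces a term that does not oscillate in $x$. When \eqref{dini} fails, these terms add up to more than all the oscillating errors.

\medskip

\textbf{(i)} \emph{Choice of scales.} For dyadic $r\in\{1,\frac12,\frac14,\dots\}$ put
$$
A(r):=\mu(r^m),\qquad\Lambda(r):=A(r)/r^m,\qquad\omega(r):=A(r)/r.
$$
The hypothesis says that $\sum_r\omega(r)^2=\infty$. Replacing $\mu(h)$ by $\mu(h)\wedge h^\beta$, we may assume that $\omega\leq1$. As $r$ decreases to zero, $A(r)$ decreases to zero and $\Lambda(r)$ increases to infinity.

Given $N\geq2$ and $r$, let $r'<r$ be the largest dyadic number such that
$$
A(r')\leq N^{-2}A(r),\qquad\Lambda(r')\geq N^2\Lambda(r).
$$
One of these inequalities fails at $2r'$. So either $A(r)\leq8N^2A(r')$ or $\Lambda(r')\leq8N^2\Lambda(r)$. For dyadic $\varrho\in[r',r]$ we get $\omega(\varrho)\leq8N^2\omega(r')r'/\varrho$ in the first case, and $\omega(\varrho)\leq8N^2\omega(r)(\varrho/r)^\alpha$ in the second. In both cases,
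$$
\sum_{r'\leq\varrho\leq r}\omega(\varrho)^2\leq C_N\big(\omega(r)^2+\omega(r')^2\big).
$$
Thus the sum of $\omega^2$ diverges along the iterates of $r\mapsto r'$.

Start from $r_0=1$, and iterate with $N=2$ until the sum of $\omega^2/N$ over the new scales first reaches $1$. Continue in the same way with $N=4$, then with $N=8$, and so on. This gives dyadic scales $r_j$ and powers of two $N_j\uparrow\infty$. Write $A_j,\Lambda_j,\omega_j$ for the values at $r_j$. Then
\begin{equation}\label{scales}
A_j\leq\frac{A_{j-1}}{N_j^2},\qquad\Lambda_{j-1}\leq\frac{\Lambda_j}{N_j^2},\qquad\sum_{j\geq1}\frac{\omega_j^2}{N_j}=\infty,\qquad\sum_{j\geq1}\frac{\omega_j^2}{N_j^2}<\infty.
\end{equation}
In particular $(r_j/r_{j-1})^m\leq N_j^{-4}$. Since $m\leq3$, we have $\ell_j:=N_jr_j\leq r_{j-1}$.

\medskip

\textbf{(ii)} \emph{The field.} Let $s_j$ be the power of two in $(r_j^\alpha/2,r_j^\alpha]$. A \emph{$j$-cell} is a product $I\times J$ of half-open dyadic intervals in $t$ and $v$, of lengths $s_j$ and $\ell_j$. Let $t_I$ be the left endpoint of $I$ and $v_J$ the centre of $J$. On $J$ put $\pi_j(v):=1-2|v-v_J|/\ell_j$.

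Let $\delta:=1/10$, and let $\vartheta_j\in[0,2\pi)$ be phases to be chosen later. Starting from $B_0=0$, we construct functions $B_j(t,x,v)$ that are continuous in $v$. On each $(j+1)$-cell, $B_j$ will be smooth in $(t,x)$ and affine in $v$. With $Z_j:=\p_vB_j$, we will have
\begin{equation}\label{ind}
|Z_j|<\tfrac12,\qquad|\p_xB_j|\leq4\delta\Lambda_j,\qquad|\p_xZ_j|\leq r_j^{-m}.
\end{equation}
Given $B_{j-1}$, on each $j$-cell let $\Psi_j(t,x)$ solve
$$
\p_t\Psi_j+\big(v_J+B_{j-1}(t,x,v_J)\big)\p_x\Psi_j=0,\qquad\Psi_j(t_I,x)=x,
$$
and set
$$
\phi_j:=r_j^{-m}\Psi_j+\vartheta_j,\qquad\zeta_j:=1-4Z_{j-1}^2,\qquad B_j:=B_{j-1}+\delta A_j\pi_j\zeta_j\cos\phi_j.
$$
The functions $\phi_j$ and $\zeta_j$ do not depend on $v\in J$, and $\pi_j$ vanishes at the endpoints of $J$. So $B_j$ is continuous in $v$ and affine on each half of $J$.

We check \eqref{ind}. First,
\begin{equation}\label{Psi}
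|\log\p_x\Psi_j|\leq4\delta\Lambda_{j-1}s_j\leq\omega_jN_j^{-2}\leq N_j^{-2}.
\end{equation}
Also $|\p_x\zeta_j|\leq4r_{j-1}^{-m}\leq r_j^{-m}$. Hence $|\p_x(\zeta_j\cos\phi_j)|\leq3r_j^{-m}$. Since $A_j|\pi_j'|=2\omega_j/N_j\leq1$, the last two bounds in \eqref{ind} follow from \eqref{scales}. For the first, put $y_j:=\delta A_j\pi_j'\cos\phi_j$. Then $Z_j=Z_{j-1}+\zeta_jy_j$, that is,
\begin{equation}\label{prod}
1\pm2Z_j=(1\pm2Z_{j-1})(1\pm y_j^\pm),\qquad y_j^\pm:=2(1\mp2Z_{j-1})y_j.
\end{equation}
As $|y_j^\pm|\leq8\delta\omega_j/N_j\leq2/5$, we obtain $|Z_j|<1/2$.

For fixed $(t,x)$, the $y_j^\pm$ are martingale differences in $v$ on each interval $[l,l+1)$, $l\in\mZ$. Their supremum norms are square summable by \eqref{scales}. So the products in \eqref{prod} converge almost everywhere to positive limits, and
\begin{equation}\label{zeta}
\zeta_j\to\zeta_\infty\in(0,1]\qquad\text{almost everywhere.}
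\end{equation}

The uniform limit $B:=\lim_jB_j$ is bounded and $\frac12$-Lipschitz in $v$. For $h=|x-y|$, \eqref{scales} and the concavity of $\mu$ give
$$
|B(t,x,v)-B(t,y,v)|\leq\delta\sum_{r_j^m\leq h}2A_j+\delta\sum_{r_j^m>h}3\Lambda_jh\leq7\delta\mu(h)\leq\mu(h).
$$
We define the field by $b:=v+B(t,x_1,v_1)e_1$, where now $v\in\mR^d$. It has the required regularity for every choice of the phases.

\medskip

\textbf{(iii)} \emph{Resonant test functions.} Fix $\rho\in C_c^\infty(0,1)$ with $\rho\geq0$ and $\int\rho=1$. On each $j$-cell put
$$
\rho_j:=\rho\Big(\frac{t-t_I}{s_j}\Big)\rho\Big(\frac{v-v_J}{r_j}\Big),\qquad w_j:=r_j^\alpha\rho_j\sin\phi_j.
$$
Then $w_j$ is smooth on $\mR^3$, and $\p_xw_j=r_j^{-1}\rho_j\,\p_x\Psi_j\cos\phi_j$. By the equation for $\Psi_j$,
\begin{align*}
\sK w_j={}&r_j^\alpha\p_t\rho_j\sin\phi_j+\big(v-v_J+B_{j-1}(t,x,v)-B_{j-1}(t,x,v_J)\big)\p_xw_j+\Delta_v^{\alpha/2}w_j\\
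&+\tfrac\delta2\,\omega_j\rho_j\pi_j\zeta_j\,\p_x\Psi_j\,(1+\cos2\phi_j)+(B-B_j)\p_xw_j.
\end{align*}
Let $h_j$ be the sum of the first line and the term containing $\cos2\phi_j$. On the support of $\rho_j$ we have $|\pi_j-1|\leq2/N_j$, and everywhere $|B-B_j|\leq A_jN_j^{-2}$. With \eqref{Psi}, this gives
\begin{equation}\label{Kw}
\sK w_j=h_j+\tfrac\delta2\,\omega_j\rho_j\big(\zeta_j+O(1/N_j)\big).
\end{equation}
At each point, $h_j$ is a trigonometric polynomial in $\vartheta_j$ without constant term. Its coefficients depend only on $\vartheta_1,\dots,\vartheta_{j-1}$.

On each dyadic interval of length $r_j$, let $H_j$ be the supremum of $\sum_J(1+|v-v_J|/r_j)^{-1-\alpha}$ over that interval. Since $|\Delta^{\alpha/2}\rho(v)|\preceq(1+|v|)^{-1-\alpha}$, we have
$$
|h_j|+\rho_j\preceq H_j(v)\preceq1,\qquad\int_0^1H_j\dif v\preceq1/N_j.
$$

\medskip

\textbf{(iv)} \emph{Averaging over the scales.} Put
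$$
\sigma_k:=\sum_{j=1}^k\frac{\omega_j^2}{N_j},\qquad W_k:=\frac1{\sigma_k}\sum_{j=1}^k\omega_jw_j,\qquad\Sigma_k:=\frac1{\sigma_k}\sum_{j=1}^k\omega_j^2H_j.
$$
Then $\sigma_k\to\infty$, and we consider only $k$ with $\sigma_k\geq1$. The function $H_j$ depends only on the binary digits of $v$ whose place values lie in $[r_j,\ell_j)$. Since $\ell_j\leq r_{j-1}$, the $H_j$ are independent on $[0,1)$. Hence
$$
\int_0^1\e^{\Sigma_k}\dif v\leq\prod_{j=1}^k\Big(1+\frac{C\omega_j^2}{\sigma_kN_j}\Big)\leq\e^C.
$$
By periodicity, $\Sigma_k$ is bounded in $L^q_{loc}$ for every $q<\infty$.

Now let the $\vartheta_j$ be independent and uniformly distributed. At each point the $h_j$ are martingale differences, and Burkholder's inequality gives
$$
\mE\Big|\frac1{\sigma_k}\sum_{j=1}^k\omega_jh_j\Big|^q\leq C_q(\Sigma_k/\sigma_k)^{q/2},\qquad q\in(1,\infty).
$$
By a diagonal argument we can fix the phases and a subsequence of $k$ along which $\sigma_k^{-1}\sum_{j\leq k}\omega_jh_j\to0$ in $L^q_{loc}$ for every $q<\infty$.

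It remains to average the second term in \eqref{Kw}. The nonnegative function $N_j\rho_j$ has mean $1$ on each $j$-cell, so it tends to $1$ in the sense of distributions. The weighted mean $\sigma_k^{-1}\sum_{j\leq k}\omega_j^2\rho_j$ has the same limit. Being at most $C\Sigma_k$, it converges weakly in $L^q_{loc}$. Moreover, for each $l$,
$$
\frac1{\sigma_k}\sum_{j=1}^k\omega_j^2\rho_j\Big(|\zeta_j-\zeta_\infty|+\frac1{N_j}\Big)\preceq\frac l{\sigma_k}+\Sigma_k\sup_{j>l}\Big(|\zeta_j-\zeta_\infty|+\frac1{N_j}\Big).
$$
By \eqref{zeta} and H\"older's inequality, the left side tends to zero in $L^q_{loc}$. So along our subsequence,
\begin{equation}\label{weak}
\sK W_k\to\tfrac\delta2\zeta_\infty\quad\text{weakly in }L^q_{loc}\text{ for every }q\in(1,\infty).
\end{equation}

\medskip

\textbf{(v)} \emph{Conclusion.} Regard $w_j$ as a function on $\mR^{1+2d}$. Then $\Delta_v^{\alpha/2}$ acts on it as the one-dimensional operator in $v_1$. We claim that for $F\in C_c^\infty(\mR^{1+2d})$,
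\begin{equation}\label{cut}
\|Fw_j\|_p+\|\sK(Fw_j)-F\sK w_j\|_p\leq C_Fr_j^{\alpha/2}.
\end{equation}
Indeed, $|w_j|\preceq r_j^\alpha$ and $|\nabla_vw_j|\preceq r_j^{\alpha-1}$. The difference in \eqref{cut} is $w_j\sK F$ plus a cross term. For $\alpha=2$ the cross term is $2\nabla_vF\cdot\nabla_vw_j$. For $\alpha<2$ its $L^p$-norm is at most
$$
C_Fr_j^\alpha\int_{\mR^d}(|y|\wedge1)\Big(\frac{|y|}{r_j}\wedge1\Big)\frac{{\rm d}y}{|y|^{d+\alpha}}\leq C_Fr_j^{\alpha/2}\int_{\mR^d}\frac{|y|\wedge1}{|y|^{d+\alpha/2}}\dif y.
$$
This proves \eqref{cut}.

Since $\sum_jr_j^{\alpha/2}<\infty$, it follows from \eqref{weak} and \eqref{cut} that $FW_k\to0$ in $L^p$ and $\sK(FW_k)\to\frac\delta2\zeta_\infty F$ weakly in $L^p$. The closure of $\{(u,\sK u):u\in C_c^\infty\}$ is a closed subspace of $L^p\times L^p$, hence weakly closed. So it contains $(0,\zeta_\infty F)$ for every $F$. As $\zeta_\infty>0$ almost everywhere, it contains $\{0\}\times L^p$. It is therefore all of $L^p\times L^p$.

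In particular, every $u\in L^p$ is the limit of some $u_k\in C_c^\infty$ with $\sK u_k\to0$. Either of the two estimates in the theorem would then give every $u\in L^p$ a fractional derivative in $L^p$, which is false. Finally, $(N_{1/2,\infty})$ holds by Remark \ref{ex}(iii). \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{core}}

Let $w$ be in the domain of $\sA_j$. We approximate it in the graph norm in four steps.

First, the commutators $[S_i,b_j\cdot\nabla_x]$ are bounded on $L^q$ uniformly in $i$, by \eqref{comm}. They tend to zero on $C_c^\infty$ as $i\to\infty$, and hence strongly. Replacing $w$ by $S_iw$, we may assume that $\nabla_xw\in L^q$. Second, mollification in $v$ at scale $\delta$ produces a commutator of norm at most $C\delta^\gamma\|\nabla_xw\|_q$. So we may also assume that $\nabla_v^2w\in L^q$. Third, we multiply by $\chi(t/N)$ and then by $\chi((x,v)/N')$, with $N$ and then $N'$ large. The error is small by \eqref{Lbd}, and because $b_j$ grows at most linearly in $(x,v)$ on bounded time intervals. Now $w$ has compact support and $\p_tw\in L^q$, and we finish by mollifying in all variables.

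Thus $C_c^\infty$ is a core for $\sA_j$. Consequently $\sA_j^*$ is the formal adjoint with its maximal domain, and the same approximation applies to it.

For $\phi\in C_c^\infty$, It\^o's formula gives $T^j_\tau\phi-\phi=-\int_0^\tau T^j_s\sA_j\phi\dif s$. So $T^j$ is strongly continuous and its generator extends $-\sA_j$. In particular, $\lambda+\sA_j$ is bounded below for large $\lambda$ and has closed range. After time reversal, $\sA_j^*$ has the same form as $\sA_j$, up to the bounded term $\div_xb_j$. So $\lambda+\sA_j^*$ is also bounded below for large $\lambda$. Hence $\lambda+\sA_j$ is onto, and the generator equals $-\sA_j$. \qed

\subsection{Proof of Proposition \ref{L2}}

We first transfer regularity from $v$ to $x$ at a single frequency. This takes the place of the Bouchut-type inequality used in \cite{CZ}.

\begin{lemma}\label{transfer}
There is $\eps_2>0$, depending only on $c,\kappa,\alpha,\gamma,n,d$, such that the following holds under $(A_{\eps,1})$ and $(N_{c,1})$ with $\eps\leq\eps_2$. For all $j\geq1$ and real $h\in C_c^\infty$,
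$$
\|\tilde P_jh\|_2\preceq2^{-j\theta}\|(\p_t+b_j\cdot\nabla_x-\sL_t)h\|_2+2^{-j\theta/2}\|\Delta_v^{\alpha/4}h\|_2+\eps\|h\|_2.
$$
\end{lemma}

\begin{proof}
We apply \eqref{scale} with $r=2^{-j/m}$. This turns $b_j$ into $b_0$ and $\tilde P_jh$ into $w:=(S_1-S_{-2})h$. Put
$$
Y:=\p_t+b_0\cdot\nabla_x,\qquad\varrho:=\|(Y-\sL_t)h\|_2+\|\Delta_v^{\alpha/4}h\|_2+\eps\|h\|_2.
$$
Since $\|w\|_2\preceq\|\nabla_xw\|_2$, it suffices to show that $\|\nabla_xw\|_2\preceq\varrho$.

Let $F_l:=(1-\Delta_v)^{-1}Y\nabla_x^lw$. The computation leading to \eqref{comm} gives $\|(Y-\sL_t)\nabla_x^lw\|_2\preceq\varrho$ for $l=0,1$. Also $\psi_t(\eta)/(1+|\eta|^2)\leq\kappa|\eta|^{\alpha/2}$. Hence
\begin{equation}\label{Fl}
\sum_{l=0}^1\|F_l\|_2+\sum_{l=0}^2\|\Delta_v^{\alpha/4}\nabla_x^lw\|_2\preceq\varrho.
\end{equation}

\textbf{(i)} Fix $(t_0,x_0,v_0)$, and let $I:=(t_0,t_0+1)$ and $B:=\{|v-v_0|<2\}$. Let $\varphi$ be a smooth even probability density supported in the unit ball. Write $\bar g:=\int g(v)\varphi(v-v_0)\dif v$. Define a curve $Z$ and a field $a$ by
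$$
\dot Z_t=\bar b_0(t,Z_t),\quad Z_{t_0}=x_0,\qquad a(t,v):=b_0(t,Z_t,v)-\bar b_0(t,Z_t).
$$
Then $\bar a=0$. On $I\times B$, the field $a$ is bounded and $\gamma$-H\"older in $v$, with uniform constants.

We claim that for each unit vector $e$ there is $\Theta\in C_c^\infty(I\times B)$ such that
\begin{equation}\label{Theta}
\int\Theta(t,v)\dif v=0,\qquad\|\Theta\|_{C^2}\preceq1,\qquad\Big|\iint\Theta\,e\cdot a\dif v\dif t\Big|\geq\frac c2.
\end{equation}
Let $X$ be the curve given by $(N_{c,1})$ for $r=1$. By \eqref{bj} and Gronwall's inequality, $|X_t-Z_t|\preceq1$ on $I$. So $|b(t,X_t,v)-b_0(t,Z_t,v)|\preceq\eps$. If $\eps_2$ is small, there are therefore $t_1\in[t_0,t_0+1]$ and $v_1$ with $|v_1-v_0|\leq1$ such that
$$
\Big|\int_{t_0}^{t_1}e\cdot\big(a(t,v_1)-a(t,v_0)\big)\dif t\Big|\geq\frac{3c}4.
$$
In particular $t_1-t_0$ is bounded below. Let $\varphi_\delta:=\delta^{-d}\varphi(\cdot/\delta)$, and let $\zeta\in C_c^\infty(t_0,t_1)$ be a standard cutoff equal to $1$ on $[t_0+\delta,t_1-\delta]$. Then
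$$
\Theta(t,v):=\zeta(t)\big(\varphi_\delta(v-v_1)-\varphi_\delta(v-v_0)\big)
$$
satisfies \eqref{Theta} for a small $\delta$ depending only on the structural constants.

\textbf{(ii)} Put $W_l(t,v):=\nabla_x^lw(t,Z_t,v)$. By the chain rule,
\begin{equation}\label{chain}
\p_tW_l+a\cdot W_{l+1}=(1-\Delta_v)F_l(t,Z_t,v),\qquad l=0,1.
\end{equation}
Define
$$
\cE=\cE(t_0,x_0,v_0):=\iint_{I\times B}\Big(\sum_{l=0}^1|F_l(t,Z_t,v)|+\sum_{l=0}^2|W_l-\bar W_l|\Big)\dif v\dif t.
$$
Test \eqref{chain} for $l=1$ against $\varphi(\cdot-v_0)$. Since $\bar a=0$, we may replace $W_2$ by $W_2-\bar W_2$. This gives $\int_I|\p_t\bar W_1|\dif t\preceq\cE$. With $\mathbf p:=\bar W_1(t_0)\in\mR^n$, it follows that
\begin{equation}\label{W1}
\iint_{I\times B}|W_1-\mathbf p|\dif v\dif t\preceq\cE.
\end{equation}
If $\mathbf p\neq0$, take $\Theta$ as in \eqref{Theta} with $e=\mathbf p/|\mathbf p|$, and test \eqref{chain} for $l=0$ against it. Since $\int\p_t\Theta\dif v=0$,
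$$
\iint\Theta\,a\cdot W_1=\iint\p_t\Theta\,(W_0-\bar W_0)+\iint F_0(t,Z_t,v)\,(1-\Delta_v)\Theta.
$$
The right side is $O(\cE)$. By \eqref{W1} and \eqref{Theta}, we conclude that $|\mathbf p|\preceq\cE$.

\textbf{(iii)} Note that $\mathbf p=(\varphi*_v\nabla_xw)(t_0,x_0,v_0)$. For $t\in I$, the map $x_0\mapsto Z_t$ is a diffeomorphism with Jacobian comparable to $1$. By Plancherel's theorem,
$$
\|g(t,x,v+y)-g(t,x,v)\|_2\preceq\|\Delta_v^{\alpha/4}g\|_2,\qquad|y|\leq3.
$$
We integrate $\cE^2$ first in $x_0$ and then in $(t_0,v_0)$. By the Cauchy--Schwarz inequality and \eqref{Fl}, this gives $\|\cE\|_2\preceq\varrho$. Therefore
$$
\|\nabla_xw\|_2\leq\|\varphi*_v\nabla_xw\|_2+\|\nabla_xw-\varphi*_v\nabla_xw\|_2\preceq\varrho.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{L2}]
The assertion is trivial if $M\leq1/\eps_2$, so we may assume that $\eps\leq1/M\leq\eps_2$. For real $h\in C_c^\infty$ put $[h]:=\|h\|_2+\tau_j\|\sA_j^*h\|_2$. Integration by parts, \eqref{stand} and \eqref{bj} give
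$$
\|h\|_2^2+\kappa^{-1}\|\Delta_v^{\alpha/4}h\|_2^2\leq\|\sA_j^*h\|_2\|h\|_2+C\eps2^{j\theta}\|h\|_2^2\preceq2^{j\theta}M^{-1}[h]^2.
$$
It follows that
$$
2^{-j\theta/2}\big(\|h\|_2+\|\Delta_v^{\alpha/4}h\|_2\big)+2^{-j\theta}\|(\p_t+b_j\cdot\nabla_x-\sL_t)h\|_2\preceq M^{-1/2}[h].
$$
This bounds $\|\tilde Q_jh\|_2$, by Plancherel's theorem. It bounds $\|\tilde P_jh\|_2$ directly if $j=0$, and through Lemma \ref{transfer} if $j\geq1$. Thus
$$
\|\tilde P_jh\|_2+\|\tilde Q_jh\|_2\preceq M^{-1/2}[h].
$$
By Lemma \ref{core}, this inequality extends to the domain of $\sA_j^*$.

Now take $h=E_j^*g$ with $g\in L^2$. By the adjoint of the first identity in \eqref{ident}, we have $\tau_j\sA_j^*h=g-(T^j_{\tau_j})^*g$. So $[h]\preceq\|g\|_2$, and
$$
\|\tilde P_jE_j^*g\|_2+\|\tilde Q_jE_j^*g\|_2\preceq M^{-1/2}\|g\|_2.
$$
The proposition follows by duality.
\end{proof}

\end{document}
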